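\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\def\proof{\noindent{\it Proof.} }
\def\qed{\quad$\Box$\medskip}
\def\lan{\langle}\def\ran{\rangle}
\def\R{\mathbb{R}}\def\E{\mathbf{E}}\def\P{\mathbf{P}}
\def\C{\mathcal{C}}\def\U{\mathcal{U}}

\begin{document}

\noindent{\Large\bf Generalized Mehler Semigroups}

\medskip
\noindent{\Large\bf and Limit Laws of Operator-normed Sums}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:} A probability measure on a real separable Hilbert space is shown to be a limit law of contractively operator-normed sums of independent or strongly mixing vectors if and only if it is the equilibrium of a generalized Mehler semigroup associated with a strongly continuous semigroup of contractions. On a separable Banach space the same holds after restriction to an embedded Banach space of full measure. This removes the hypothesis of norm compactness from Urbanik's theorem of 1978. Examples show that non-differentiable skew convolution semigroups, the change of space and some bound on the norming are all unavoidable.

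\bigskip

\section{Introduction}

Let $(T_t)_{t\ge0}$ be a strongly continuous semigroup of linear operators on a real separable Banach space $E$. Probability measures $(\mu_t)_{t\ge0}$ on $E$ form a {\it skew convolution semigroup} (SC-semigroup) for $(T_t)_{t\ge0}$ when
\begin{equation}\label{sc}
\mu_{r+t}=(T_t\mu_r)*\mu_t,\qquad r,t\ge0.
\end{equation}
The kernels $Q_t(x,\cdot)=\delta_{T_tx}*\mu_t$ then make up a {\it generalized Mehler semigroup} in the sense of Bogachev {\it et al} \cite{BRS96}, and they govern a generalized Ornstein-Uhlenbeck process (OU-process). If the process is driven by an $E$-valued L\'evy process, the characteristic functional $\hat\mu_t(a)$ is differentiable in $t$; see \cite{BRS96,CM87,FR00}. The larger class without differentiability was described on Hilbert spaces by Dawson {\it et al} \cite{DLSS04} and Dawson and Li \cite{DL04}. We call $\mu$ the {\it equilibrium} of $(Q_t)_{t\ge0}$ if $Q_t(x,\cdot)\to\mu$ weakly as $t\to\infty$ for every $x\in E$.

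In finite dimensions these equilibria are universal. A law on $\R^d$ not carried by a hyperplane is such an equilibrium exactly when it is the limit law of a sequence
\begin{equation}\label{sums}
A_n(\xi_1+\cdots+\xi_n)+b_n,
\end{equation}
where the $\xi_k$ are independent, the $A_n$ are matrices and the array $(A_n\xi_k)_{k\le n}$ is infinitesimal. This is Urbanik's solution \cite{U72} of L\'evy's problem, in the form given by Sato and Yamazato \cite{SY84}. Bradley and Jurek \cite{BJ16} extended it to strongly mixing summands.

On Banach spaces, Urbanik \cite{U78} assumed that the $A_n$ are invertible and that the quotients $A_nA_m^{-1}$, $n\ge m$, generate a semigroup which is relatively compact {\it in the operator norm}; see also \cite{JM93}. He obtained semigroups $(T_t)_{t\ge0}$ with bounded generators. His hypothesis therefore leaves out the heat semigroup, the shifts, and the rescalings of time in Donsker's theorem, and it only leads to differentiable SC-semigroups \cite[Corollary~3]{J09}. Jurek \cite{J83} worked with the strong operator topology, but drew the norming operators from a one-parameter group prescribed in advance. In later work the presence of a strongly continuous semigroup is taken as the definition of operator-selfdecomposability; see \cite[Remark~2]{J09} and \cite[Section~6.2]{A15}. To our knowledge, no theorem has produced such a semigroup from the limit relation itself without Urbanik's hypothesis.

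We shall use a scheme slightly wider than (\ref{sums}). Given bounded operators $B_n$ and random vectors $\eta_n$, put $U_{n,m}=B_n\cdots B_{m+1}$, $U_{n,n}=I$, $X_0=0$ and
\begin{equation}\label{rec}
X_n=B_nX_{n-1}+\eta_n=\sum_{k=1}^nU_{n,k}\eta_k .
\end{equation}
For invertible $B_n$ this is the normed sum in (\ref{sums}), with $A_n=U_{n,0}$ and $\xi_k=A_k^{-1}\eta_k$. We assume that $(\eta_n)$ is {\it strongly mixing}. This means that $\alpha(q)\to0$ as $q\to\infty$, where $\alpha(q)$ is the supremum of $|\P(A\cap B)-\P(A)\P(B)|$ over all $m$, all $A\in\sigma(\eta_k:k\le m)$ and all $B\in\sigma(\eta_k:k>m+q)$. We call $\mu$ a {\it limit law} if $X_n+b_n$ converges in distribution to $\mu$ for some constants $b_n\in E$, and
\begin{equation}\label{inf}
\lim_{n\to\infty}\max_{k\le n}\P\{\|U_{n,k}\eta_k\|>\varepsilon\}=0,\qquad \varepsilon>0.
\end{equation}
It is a {\it contractive} limit law if the scheme can be chosen so that
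\begin{equation}\label{con}
\lim_{m\to\infty}\sup_{n\ge m}\|U_{n,m}\|\le1,
\end{equation}
and an {\it admissible} limit law if this can be done for some equivalent norm on $E$. Urbanik's hypothesis implies admissibility, since every bounded semigroup of operators is contractive in an equivalent norm. For laws on $\R^d$ not carried by a hyperplane, admissibility of the limits of (\ref{sums}) is automatic by \cite[Propositions~1 and~2]{BJ16}.

The aim of this paper is to identify these limit laws with the equilibria of generalized Mehler semigroups. No condition is placed on the moments or the support. In section 2 we attach to $\mu$ a strongly compact semigroup $S(\mu)$ of contractions, and prove that it is connected when $\mu$ is a contractive limit law. This replaces the determinant argument used in finite dimensions. In section 3 we cut a connected semigroup along a chain of projections and find a one-parameter semigroup in each gap. The chain may be uncountable. In section 4 we show that its continuous part carries only a Gaussian component, and we put the pieces together. On a Hilbert space, the contractive limit laws are exactly the equilibria associated with semigroups of contractions, and exactly the laws with $S(\mu)$ connected (Theorem~\ref{tH}). On a Banach space, every equilibrium is an admissible limit law, and every admissible limit law is an equilibrium on an embedded Banach space of full measure (Theorem~\ref{tB}).

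Section 5 shows that these statements are sharp in three respects. With no bound on the norming, every infinitely divisible law in infinite dimensions is a limit law. Some contractive limit laws on a Hilbert space arise only from non-differentiable SC-semigroups, so the class studied in \cite{DL04} is forced on us by the limit problem. Finally, the change of space in the Banach case cannot be avoided. We do not know whether boundedness of the family $(U_{n,m})$ alone can replace admissibility.

\section{Decomposability semigroups}

Let $\alpha^s$ denote the convolution of a probability measure $\alpha$ with its reflection. We need three standard facts; see \cite{AG80,L86,P67}.
\begin{itemize}
\item[(F1)] If $(\alpha_n*\beta_n)$ is tight, so is $(\alpha_n^s)$. If $(\alpha_n)$ is tight as well, so is $(\beta_n)$.
\item[(F2)] If $\alpha*\beta=\alpha$, then $\beta=\delta_0$.
\item[(F3)] On bounded subsets of $E^*$ the function $\hat\alpha$ is weak* continuous, and $\hat\alpha_n\to\hat\alpha$ uniformly whenever $\alpha_n\to\alpha$ weakly.
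\end{itemize}
Urbanik's {\it decomposability semigroup} $D(\mu)$ consists of the bounded operators $T$ such that $\mu=(T\mu)*\rho$ for some probability measure $\rho$. It contains $0$ and $I$ and is not changed by translating $\mu$. We call a strongly continuous semigroup {\it stable} if $T_tx\to0$ as $t\to\infty$ for all $x$. The first lemma is essentially known; compare \cite{J09}.

\begin{lemma}\label{leq}
The law $\mu$ is the equilibrium of a generalized Mehler semigroup associated with $(T_t)_{t\ge0}$ if and only if $(T_t)_{t\ge0}$ is stable and contained in $D(\mu)$. In this case $\mu_t$ is the unique solution of
\begin{equation}\label{dec}
\mu=(T_t\mu)*\mu_t,
\end{equation}
and $\mu$ and all the $\mu_t$ are infinitely divisible.
\end{lemma}

\proof If $\mu$ is the equilibrium, both $\mu_t$ and $\delta_{T_tx}*\mu_t$ tend to $\mu$, so $T_tx\to0$ by (F1) and (F2). Letting $r\to\infty$ in (\ref{sc}) gives (\ref{dec}).

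Conversely, let $(T_t)_{t\ge0}$ be stable, hence bounded, and choose solutions $\mu_t$ of (\ref{dec}). By (F1) and (F2) we have $\mu_t\to\delta_0$ as $t\to0$ and $\mu_t\to\mu$ as $t\to\infty$. Iteration gives
\[
\hat\mu(a)=\hat\mu(T_{nh}^*a)\prod_{k=0}^{n-1}\hat\mu_h(T_{kh}^*a).
\]
Fix $a$. For small $h$ none of the numbers $\hat\mu_h(T_{kh}^*a)$ vanishes, by (F3), and $\hat\mu(T_{nh}^*a)\to1$ as $n\to\infty$. Thus $\hat\mu$ has no zeros and $\hat\mu_t(a)=\hat\mu(a)/\hat\mu(T_t^*a)$. This gives the uniqueness and (\ref{sc}), and clearly $Q_t(x,\cdot)\to\mu$. Finally, $\mu_t$ is the convolution of the measures $T_{kt/n}\mu_{t/n}$, $0\le k<n$, which form an infinitesimal array. So $\mu_t$ is infinitely divisible \cite[Chapter~3]{AG80}, and so is the limit $\mu$. \qed

The next lemma is a convergence of types statement of the kind studied by Linde and Siegel \cite{LS90}.

\begin{lemma}\label{ltypes}
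Suppose that $\sigma_n\to\sigma$ weakly, that the operators $V_n$ are uniformly bounded, and that $(V_n\sigma_n)$ is tight. Then a subsequence of $(V_n)$ converges strongly on the closed linear span of ${\rm supp}\,\sigma$. If $V$ is the limit, then $V_n\sigma_n\to V\sigma$ along the subsequence.
\end{lemma}

\proof Let $O$ be the open ball of radius $\varepsilon$ about a point $x\in{\rm supp}\,\sigma$, and let $\delta=\sigma(O)/2$. Choose a compact $K$ with $V_n\sigma_n(K)>1-\delta$ for all $n$. For large $n$ we have $\sigma_n(O)>\delta$, so $V_nO$ meets $K$ and ${\rm dist}(V_nx,K)\le\varepsilon\sup_k\|V_k\|$. Hence $(V_nx)$ is totally bounded, and a diagonal argument gives the subsequence. The last assertion follows from Skorokhod's representation. \qed

On bounded sets of operators the strong topology is metrizable and multiplication is jointly continuous. We use this topology unless another is named. By a {\it projection} we mean an idempotent operator. If $T$ lies in a compact semigroup $S$, the cluster points of $(T^n)_{n\ge1}$ form a compact semigroup, which therefore contains a projection. We fix one and denote it by $e(T)$. If $Q\in S$ is a projection, $T\in QSQ$ and $T^{n_k}\to Q$ with $n_k\to\infty$, then any cluster point of $(T^{n_k-1})$ is an inverse of $T$ in $QSQ$. Thus
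\begin{equation}\label{unit}
T\in QSQ\ \mbox{ and }\ e(T)=Q\quad\Longrightarrow\quad T\mbox{ is a unit of }QSQ.
\end{equation}

Let $E_\mu$ be the closed linear span of ${\rm supp}\,\mu^s$. A functional $a\in E^*$ vanishes on $E_\mu$ if and only if $|\hat\mu(ta)|=1$ for all real $t$. Some translate of $\mu$ is carried by $E_\mu$, and we define $S(\mu)$ to be the set of contractions of $E_\mu$ in the decomposability semigroup of this translate. For the rest of the section we assume, as we may, that $\mu(E_\mu)=1$.

\begin{lemma}\label{lS}
The semigroup $S(\mu)$ is compact. Every $g\in S(\mu)$ with $g\mu^s=\mu^s$ is a unit of $S(\mu)$.
\end{lemma}

\proof If $V_n\in S(\mu)$, then $(V_n\mu^s)$ is tight by (F1). By Lemma~\ref{ltypes} a subsequence converges strongly, and its limit lies in $S(\mu)$ by (F1). If $g\mu^s=\mu^s$, then $e(g)\mu^s=\mu^s$. The range of the projection $e(g)$ then contains ${\rm supp}\,\mu^s$, so $e(g)=I$ and (\ref{unit}) applies. \qed

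\begin{lemma}\label{llim}
Let $\mu$ be a limit law of a scheme satisfying (\ref{con}). Let $n_l\ge m_l\to\infty$ and let $\U$ be a free ultrafilter on the integers $l\ge1$. Then there is $V\in S(\mu)$ such that
\[
\lim_\U\lan U_{n_l,m_l}x,a\ran=\lan Vx,a\ran,\qquad x\in E_\mu,\ a\in E^*.
\]
\end{lemma}

\proof Write $U_l=U_{n_l,m_l}$ and let $Wa$ be the weak* limit of $U_l^*a$ along $\U$. By (\ref{con}), $W$ is a linear contraction of $E^*$. Put $Y_l=U_l(X_{m_l}+b_{m_l})$. By (F3),
\[
\lim_\U\E e^{i\lan Y_l,a\ran}=\hat\mu(Wa).
\]
We separate past and future as in \cite{BJ16}. By (\ref{inf}), if $q_l\to\infty$ slowly enough, the sum of the terms $U_{n_l,k}\eta_k$ with $m_l<k\le\min(m_l+q_l,n_l)$ tends to zero in probability. Up to this sum, $X_{n_l}+b_{n_l}$ equals $Y_l+Z_l$, where $Z_l$ is a function of the $\eta_k$ with $k>m_l+q_l$. The covariance inequality \cite[Corollary~1.11]{B07} gives
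\[
\big|\E e^{i\lan Y_l+Z_l,a\ran}-\E e^{i\lan Y_l,a\ran}\,\E e^{i\lan Z_l,a\ran}\big|\le16\alpha(q_l).
\]
Therefore
\begin{equation}\label{fac}
\hat\mu(a)=\hat\mu(Wa)\psi(a),\qquad a\in E^*,
\end{equation}
where $\psi(a)=\lim_\U\E e^{i\lan Z_l,a\ran}$ is positive definite and $\psi(0)=1$. In particular, $|\hat\mu(Wa)|\ge|\hat\mu(a)|$.

Suppose that $a_k\to0$ weak* and let $c$ be a weak* cluster point of $(Wa_k)$. The last inequality and (F3) give $|\hat\mu(tc)|=1$ for all $t$, so $c$ vanishes on $E_\mu$. Hence, for $x\in E_\mu$, the functional $a\mapsto\lan x,Wa\ran$ is weak* sequentially continuous. As $E$ is separable, it equals $\lan Vx,a\ran$ for some $Vx\in E$. The same inequality shows that $Wa$ vanishes on $E_\mu$ whenever $a$ does. So $V$ is a linear contraction of $E_\mu$ into itself, and $\hat\mu(Wa)=\widehat{V\mu}(a)$.

By (\ref{fac}), $\psi$ is continuous at the origin, so it is the characteristic functional of a cylindrical measure $\rho$. Choose a compact $K$ to which $\mu$ and $V\mu$ both give mass at least $1-\varepsilon$. For every continuous linear $\pi:E\to\R^d$ we have $\pi\mu=(\pi V\mu)*(\pi\rho)$, whence $\pi\rho(\pi(K-K))\ge1-2\varepsilon$. By Prokhorov's extension theorem $\rho$ is a Borel probability measure. Then $\mu=(V\mu)*\rho$, which forces $\rho(E_\mu)=1$. Thus $V\in S(\mu)$. \qed

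\begin{theorem}\label{tconn}
If $\mu$ is a contractive limit law, then $S(\mu)$ is connected.
\end{theorem}

\proof Write $S=S(\mu)$ and let $G$ be its compact group of units. If a connected set $C\subset S$ contains $0$ and $I$, then $TC$ joins $0$ to $T$ for each $T\in S$. So if $S$ is disconnected, $0$ and $I$ lie in different components. By compactness there is then an open and closed set $C\subset S$ with $I\in C$ and $0\notin C$. The set $S_1=CG$ is again open and closed. It contains $I$ but not $0$, and $S_1G=S_1$. Let $S_0=S\setminus S_1$.

Regard all operators as maps from $E_\mu$ to $E$, with the weak operator topology. The compact sets $S_0$ and $S_1$ have disjoint open neighbourhoods $O_0$ and $O_1$. By Lemma~\ref{llim} there is $m_0$ such that $U_{n,m}\in O_0\cup O_1$ for all $n\ge m\ge m_0$.

For fixed $m$, (\ref{inf}) shows that $U_{n,m}X_m\to0$ in probability as $n\to\infty$. Choose $n(m)>m$ so that $U_{n(m),m}X_m\to0$ in probability as $m\to\infty$. By (F3), every ultrafilter limit $V$ of $U_{n(m),m}$ satisfies $|\widehat{V\mu}|\equiv1$, so $V=0$. Hence $U_{n(m),m}\in O_0$ for large $m$, while $U_{n(m),n(m)}=I\in O_1$. We can thus find $n_l\ge k_l\to\infty$ with
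\begin{equation}\label{step}
U_{n_l,k_l}\in O_1,\qquad U_{n_l,k_l}B_{k_l}=U_{n_l,k_l-1}\in O_0 .
\end{equation}

Let $\sigma_k$ be the symmetrized law of $X_k$. Then $\sigma_k\to\mu^s$. Since $B_kX_{k-1}=X_k-\eta_k$ and $\eta_k\to0$ in probability, we also have $B_k\sigma_{k-1}\to\mu^s$. By Lemma~\ref{ltypes} we may assume that $B_{k_l}\to g$ strongly on $E_\mu$, with $g\mu^s=\mu^s$. Lemmas~\ref{llim} and~\ref{lS} show that $g\in G$.

Let $V$ be an ultrafilter limit of $U_{n_l,k_l}$. As $B_{k_l}\to g$ strongly, the corresponding limit of $U_{n_l,k_l}B_{k_l}$ is $Vg$. By (\ref{step}) we get $V\in S_1$ and $Vg\in S_0$, contrary to $S_1G=S_1$. \qed

\section{Chains of projections}

In this section $S$ is any compact connected semigroup of contractions of a separable Banach space $E\ne\{0\}$, with $0,I\in S$. The results are in the spirit of the structure theory of Hofmann and Mostert \cite{HM66}. We prove them directly from the following theorem of Mostert and Shields \cite[Theorem~1]{MS60}; see also \cite{HM66}.

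\medskip
\noindent(MS) {\it Let $M$ be a compact topological semigroup with identity $1$. Suppose that its group of units is not open, and that some neighbourhood of $1$ contains no other idempotent. Then there is a continuous map $\sigma:[0,1]\to M$ such that $\sigma(0)=1$, $\sigma(s+t)=\sigma(s)\sigma(t)$ for $s+t\le1$, and $\sigma(t)$ is not a unit for $t>0$.}
\medskip

Take a dense sequence $(x_i)$ in the unit sphere and put
\[
N(T)=\sum_{i=1}^\infty2^{-i}\|Tx_i\|.
\]
Then $N(T-V)$ is a metric for the topology of $S$, and $N(VT)\le N(T)$ for every contraction $V$. For projections write $P\le Q$ if $PQ=QP=P$. If $P<Q$ in $S$, then $\|Px\|\le\|Qx\|$ for all $x$, strictly on the non-zero vectors of $(Q-P)E$. Hence $N(P)<N(Q)$.

A {\it chain} is a totally ordered set of projections in $S$. Closures and Hausdorff limits of chains are chains. On a closed chain $\C$ the function $N$ is an increasing homeomorphism onto a compact subset of $[0,1]$. A {\it gap} of $\C$ is a pair $P<Q$ in $\C$ with no member of $\C$ strictly between them. Gaps correspond to the bounded complementary intervals of $N(\C)$, so there are at most countably many.

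\begin{lemma}\label{leps}
For each $\varepsilon>0$ there is a closed chain containing $0$ and $I$ such that every gap $(P,Q)$ satisfies $P=e(T)$ for some $T\in QSQ$ with $N(T-Q)<\varepsilon$.
\end{lemma}

\proof Let $Q\ne0$ be a projection in $S$. The semigroup $QSQ$ is compact and connected. Its group of units is closed and does not contain $0$, so it is not open. Thus some non-units $V_n$ converge to a unit $g$, and the non-units $g^{-1}V_n$ converge to $Q$. So there is a non-unit $T\in QSQ$ with $N(T-Q)<\varepsilon$, and $e(T)<Q$ by (\ref{unit}).

Define $Q_\beta$ by transfinite recursion, starting from $Q_0=I$. If $Q_\beta\ne0$, let $Q_{\beta+1}=e(T)$ with $T$ chosen as above for $Q=Q_\beta$. At a limit ordinal take the least element of the closure of the preceding terms. Since $N(Q_\beta)$ decreases strictly, the recursion reaches $0$ at a countable ordinal. The values $N(Q_\beta)$ form a closed set, so the $Q_\beta$ form a closed chain. Its gaps are the pairs $(Q_{\beta+1},Q_\beta)$. \qed

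\begin{lemma}\label{lchain}
There is a closed chain $\C$ containing $0$ and $I$ with the following property. For each gap $(P,Q)$ there is a compact connected commutative semigroup $M\subset S$ which contains $P$ and $Q$, and in which every projection $R$ satisfies $R\le P$ or $R\ge Q$.
\end{lemma}

\proof Let $\C_k$ be the chains of Lemma~\ref{leps} for a sequence $\varepsilon_k\to0$. We may assume that they converge in the Hausdorff metric to a closed chain $\C'$. Let $(P,Q)$ be a gap of $\C'$. Since $N(\C_k)\to N(\C')$, for large $k$ there are gaps $(P_k,Q_k)$ of $\C_k$ with $N(P_k)\to N(P)$ and $N(Q_k)\to N(Q)$. As $N$ is injective on $\C'$, we have $P_k\to P$ and $Q_k\to Q$.

Let $V_k\in Q_kSQ_k$ satisfy $e(V_k)=P_k$ and $N(V_k-Q_k)<\varepsilon_k$. With the convention $V_k^0=Q_k$, let $M_k$ be the closure of $\{V_k^n:n\ge0\}$. Along a subsequence, $M_k$ converges to a compact commutative semigroup $M$ which has identity $Q$ and contains $P$. It is connected, because
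\[
N(V_k^{n+1}-V_k^n)\le N(V_k-Q_k)<\varepsilon_k,\qquad n\ge0.
\]
Every element of $M$ has the form $\lim_kV_k^{n_k}$. Suppose that $R=\lim_kV_k^{m_k}$ and $R'=\lim_kV_k^{n_k}$ are projections, and that $m_k\le n_k$ for infinitely many $k$. Then $R'\in RM$, so $R'\le R$. Moreover, $P$ has such a representation with exponents as large as we please. Hence the projections of $M$ form a closed chain $\C_{P,Q}$ with least element $P$ and greatest element $Q$.

Let $\C$ be the union of $\C'$ and all the $\C_{P,Q}$. It is a chain, and it is closed since $N(\C)$ is closed. Each gap of $\C$ is a gap of some $\C_{P,Q}$, and the corresponding $M$ has the required property. \qed

\begin{theorem}\label{tchain}
There is a closed chain $\C\subset S$ containing $0$ and $I$ such that, for each gap $(P,Q)$, the space $(Q-P)E$ carries a stable strongly continuous semigroup whose members are restrictions of elements of $S$ commuting with $P$ and $Q$.
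\end{theorem}

\proof Take $\C$ and $M$ from Lemma~\ref{lchain}. The space $L=(Q-P)E$ is invariant under $M$. The restrictions to $L$ form a compact connected semigroup $M_L$, which contains the zero and the identity operator of $L$. If $T\in M$ restricts to a projection, then $T$ and $e(T)$ agree on $L$. Since $e(T)\le P$ or $e(T)\ge Q$, the semigroup $M_L$ has no projections besides these two. Its group of units is a proper closed subset, so it is not open.

Let $\sigma$ be given by (MS), and put $T_t=\sigma(t/n)^n$ for any integer $n\ge\max(t,1)$. This defines a strongly continuous semigroup in $M_L$. As $T_1$ is not a unit, (\ref{unit}) gives $e(T_1)=0$. For $x\in L$ the non-increasing function $t\mapsto\|T_tx\|$ thus tends to zero. \qed

\section{Ornstein-Uhlenbeck equilibria}

We first split a law with connected $S(\mu)$ into independent blocks. The starting point is an observation of Urbanik; see \cite[Theorem~2.3.6]{JM93}.

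\begin{lemma}\label{lind}
If $X$ has law $\mu$ and $0=P_0\le\cdots\le P_k=I$ are projections in $D(\mu)$, then the vectors $(P_i-P_{i-1})X$, $1\le i\le k$, are independent.
\end{lemma}

\proof If $\mu=(P\mu)*\rho$ for a projection $P$, then $P\mu=(P\mu)*(P\rho)$. By (F2), $\rho$ is carried by $\ker P$. Hence $PX$ and $(I-P)X$ are independent. Now $(P_i-P_{i-1})X$ is a function of $(I-P_{i-1})X$, and the earlier increments are functions of $P_{i-1}X$. \qed

\begin{lemma}\label{lblocks}
Suppose that $S(\mu)$ is connected. Then there are a point $z\in E$, a finite or infinite sequence of closed subspaces $E_0,E_1,\dots$ of $E_\mu$, and independent random vectors $\zeta_j\in E_j$, such that:
\begin{itemize}
\item[(a)] $z+\sum_j\zeta_j$ converges a.s.\ and has law $\mu$;
\item[(b)] each $E_j$ carries a stable strongly continuous semigroup of contractions $(T^j_t)_{t\ge0}$ in the decomposability semigroup of the law of $\zeta_j$;
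\item[(c)] for $j\ge1$ there is a bounded projection $R_j$ of $E_\mu$ onto $E_j$ vanishing on all $E_k$, $k\ne j$.
\end{itemize}
If $E$ is a Hilbert space, then $E_\mu$ is the orthogonal sum of the $E_j$.
\end{lemma}

\proof We may assume that $\mu(E_\mu)=1$ and $E=E_\mu\ne\{0\}$. Apply Theorem~\ref{tchain} to $S(\mu)$ and list the gaps of $\C$ as $(P_j,Q_j)$, $j\ge1$. Put
\[
R_j=Q_j-P_j,\qquad E_j=R_jE,\qquad E_0=\bigcap_{j\ge1}\ker R_j .
\]
Then $R_jR_k=0$ for $j\ne k$, which gives (c). Contractive projections of a Hilbert space are orthogonal, which gives the last assertion.

Let $X$ and $X'$ be independent with law $\mu$. By Lemma~\ref{lind}, for each $n$ the vectors
\begin{equation}\label{indep}
R_1X,\ \dots,\ R_nX,\ X-\sum_{j\le n}R_jX
\end{equation}
are independent. By (F1), the partial sums of the symmetric series $\sum_jR_j(X-X')$ are tight, so the series converges a.s.\ by the It\^o-Nisio theorem. By Fubini's theorem, $\sum_jR_j(X-z)$ converges a.s.\ for some $z$. After a translation we may assume $z=0$. Put $\zeta_j=R_jX$ for $j\ge1$ and
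\[
\zeta_0=X-\sum_{j\ge1}R_jX\in E_0 .
\]
Since $\zeta_0$ is a function of the last vector in (\ref{indep}) for every $n$, all the $\zeta_j$ are independent. This proves (a).

If $T\in S(\mu)$ commutes with $R_j$ and $\mu=(T\mu)*\rho$, then $R_j\mu=(TR_j\mu)*(R_j\rho)$. Thus Theorem~\ref{tchain} gives (b) for $j\ge1$.

It remains to treat $\zeta_0$. For $u\in[0,1]$ let $P(u)$ be the greatest $P\in\C$ with $N(P)\le u$. For $x\in E_0$ the path $u\mapsto P(u)x$ is continuous on the compact set $N(\C)$. It is constant on the closure of each complementary interval, because $P_jx=Q_jx$. So it is continuous on $[0,1]$, and it runs from $0$ to $x$. For $P\le Q$ in $\C$ we have
\[
(Q-P)\zeta_0=(Q-P)X-\sum_{j\ge1}R_j(Q-P)X,
\]
a function of $(Q-P)X$. By Lemma~\ref{lind}, the process $u\mapsto P(u)\zeta_0$ therefore has independent increments. A real process starting at zero with continuous paths and independent increments is Gaussian, by L\'evy's theorem. Hence $\zeta_0$ is a Gaussian vector, and (b) holds with $T^0_t=e^{-t}I$. \qed

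The next lemma gives the opposite direction.

\begin{lemma}\label{lconv}
Let $V_n\in D(\mu)$ be contractions, each a strong limit of invertible contractions. Suppose that, as $n\to\infty$, we have $V_n\to I$ and $V_n\cdots V_m\to0$ strongly for every $m$. Then $\mu$ is a limit law of a scheme with independent $\eta_n$ and invertible contractions $B_n$. In particular, this holds if $\mu$ is an equilibrium associated with a semigroup of contractions.
\end{lemma}

\proof Write $\mu=(V_n\mu)*\rho_n$. Then $\rho_n\to\delta_0$ by (F1) and (F2). Take independent $Z_0,\eta_1,\eta_2,\dots$ with laws $\mu,\rho_1,\rho_2,\dots$. Every $Z_n=V_nZ_{n-1}+\eta_n$ has law $\mu$. Let $(x_i)$ be dense in $E$, and choose invertible contractions $B_n$ successively so that
\[
\E\big[1\wedge\|(B_n-V_n)Z_{n-1}\|\big]\le2^{-n},\qquad
\|(B_n-V_n)U_{n-1,m}x_i\|\le2^{-n}\quad(i,m<n).
\]
For $n>l\ge\max(i,m)$, telescoping gives
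\[
\|U_{n,m}x_i-V_n\cdots V_{l+1}U_{l,m}x_i\|\le2^{-l}.
\]
Hence $U_{n,m}\to0$ strongly as $n\to\infty$ for each $m$. Together with $\|U_{n,k}\eta_k\|\le\|\eta_k\|$ and $\rho_k\to\delta_0$, this gives (\ref{inf}). Moreover,
\[
X_n-Z_n=-U_{n,0}Z_0+\sum_{k=1}^nU_{n,k}(B_k-V_k)Z_{k-1}.
\]
Since $\sum_k\|(B_k-V_k)Z_{k-1}\|<\infty$ a.s., this tends to zero a.s.\ by dominated convergence. So $X_n$ converges in distribution to $\mu$.

For the last assertion take $V_n=T_{1/n}$ and use Lemma~\ref{leq}. By Hille's exponential formula, $T_t$ is the strong limit as $h\to0$ of the invertible contractions $\exp\{t(T_h-I)/h\}$. \qed

\begin{theorem}\label{tH}
For a probability measure $\mu$ on a real separable Hilbert space $H$ the following are equivalent.
\begin{itemize}
\item[(i)] $\mu$ is a contractive limit law.
\item[(ii)] $\mu$ is the limit law of a sequence (\ref{sums}) with independent $\xi_k$, an infinitesimal array $(A_n\xi_k)_{k\le n}$, and invertible $A_n$ such that $\|A_{n+1}x\|\le\|A_nx\|$ for all $x$.
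\item[(iii)] $S(\mu)$ is connected.
\item[(iv)] $\mu$ is the equilibrium of a generalized Mehler semigroup on $H$ associated with a strongly continuous semigroup of contractions.
\end{itemize}
\end{theorem}

\proof Clearly (ii) implies (i). Theorem~\ref{tconn} shows that (i) implies (iii), and Lemma~\ref{lconv} shows that (iv) implies (ii).

Assume (iii). In the notation of Lemma~\ref{lblocks}, let $T_t$ be the orthogonal sum of the $T^j_t$ and of $e^{-t}I$ on the orthogonal complement of $E_\mu$. This is a stable strongly continuous semigroup of contractions. Fix $t$ and choose $Y_j\in E_j$, independent of each other and of $(\zeta_j)$, so that $T_t^j\zeta_j+Y_j$ has the law of $\zeta_j$. Then $\sum_j(T^j_t\zeta_j+Y_j)$ converges a.s.\ and has the law of $\zeta=\sum_j\zeta_j$. As $\sum_jT^j_t\zeta_j=T_t\zeta$, the series $\sum_jY_j$ converges as well, and its sum is independent of $\zeta$. Thus $T_t\in D(\mu)$, and (iv) follows from Lemma~\ref{leq}. \qed

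If the law in Theorem~\ref{tH} is centered with finite second moment, so are the $\mu_t$ in (\ref{dec}). Then \cite[Theorem~2.2]{DL04} gives the explicit form
\[
\hat\mu(a)=\exp\bigg\{\lim_{t\to\infty}\int_0^t\bigg[\log\int_{\tilde H}e^{i\lan\tilde x(s),a\ran}\lambda(d\tilde x)\bigg]ds\bigg\},
\]
where $\lambda$ is a centered infinitely divisible law on the space $\tilde H$ of locally square integrable entrance paths for $(T_t)_{t\ge0}$.

In a Banach space the direct sum of the semigroups $(T_t^j)_{t\ge0}$ need not be bounded. We get around this by running them at widely separated speeds.

\begin{theorem}\label{tB}
Let $\mu$ be a probability measure on a real separable Banach space $E$.
\begin{itemize}
\item[(i)] If $\mu$ is the equilibrium of a generalized Mehler semigroup on $E$, then it is an admissible limit law, for a scheme with independent $\eta_n$ and invertible $B_n$.
\item[(ii)] If $\mu$ is an admissible limit law, then there is a separable Banach space $F$, continuously embedded in $E$, such that $\mu(F)=1$ and $\mu$ is the equilibrium of a generalized Mehler semigroup on $F$ associated with a strongly continuous semigroup of contractions. In particular, $\mu$ is infinitely divisible.
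\end{itemize}
\end{theorem}

\proof For (i), apply Lemma~\ref{lconv} with the equivalent norm $\sup_t\|T_tx\|$.

For (ii), choose the norm so that (\ref{con}) holds. By Theorem~\ref{tconn} we can apply Lemma~\ref{lblocks}. By strong continuity and stability, for $j\ge1$ there are $0<r_j<s_j$ such that
\begin{equation}\label{window}
\sup_{t\le r_j}\|T_t^j\zeta_j-\zeta_j\|+\sup_{t\ge s_j}\|T^j_t\zeta_j\|\le2^{-j}
\end{equation}
with probability at least $1-2^{-j}$. Replacing $T^j_t$ by $T^j_{c_jt}$ divides $r_j$ and $s_j$ by $c_j$. We may therefore assume that $s_j<r_{j+1}$ for all $j$.

Let $F$ be the space of sequences $x=(x_j)$, $x_j\in E_j$, for which $\sum_jT^j_tx_j$ converges uniformly in $t\ge0$. Give it the norm
\[
\|x\|_F=\sup_{n\ge0}\,\sup_{t\ge0}\Big\|\sum_{j\le n}T^j_tx_j\Big\| .
\]
Passing to partial sums identifies $F$ with a closed subspace of the space of convergent sequences in $C_0([0,\infty),E)$. Hence $F$ is a separable Banach space, and each $x\in F$ is the limit of its finite truncations. The operators $T_tx=(T_t^jx_j)$ form a semigroup of contractions of $F$. It is strongly continuous and stable, since this is so on finitely supported sequences. The map $x\mapsto\sum_jx_j$ from $F$ to $E$ is continuous, and it is injective by Lemma~\ref{lblocks}(c). We use it to embed $F$ in $E$.

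We claim that $\zeta=(\zeta_j)\in F$ a.s. By the Borel-Cantelli lemma, (\ref{window}) holds a.s.\ for all large $j$. For given $t$, the indices with $s_j\le t$ form an initial segment, those with $r_j\ge t$ form a final segment, and at most one index belongs to neither. Therefore, for large $m$ and all $n\ge m$,
\[
\sup_{t\ge0}\Big\|\sum_{j=m}^nT^j_t\zeta_j\Big\|\le2^{1-m}+2\sup_{l\ge k\ge m}\Big\|\sum_{j=k}^l\zeta_j\Big\| .
\]
The right side tends to zero a.s.\ by Lemma~\ref{lblocks}(a), which proves the claim. As a limit of its truncations, $\zeta$ is a Borel random element of $F$.

Fix $t$ and choose $Y=(Y_j)$ as in the proof of Theorem~\ref{tH}. The sequence $T_t\zeta+Y$ has the same law as $\zeta$, so it lies in $F$ a.s., and hence so does $Y$. Thus $T_t$ belongs to the decomposability semigroup of the law of $\zeta$ on $F$. If $z\in F$, Lemma~\ref{leq} completes the proof. Otherwise, replace $F$ by the $\ell^1$-sum $F\oplus\R z$ and put $T_tz=e^{-t}z$. \qed

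When there are only finitely many blocks, the space $F$ just constructed is $E_\mu$ or $E_\mu\oplus\R z$ with an equivalent norm. On $\R^d$ we recover the theorems of \cite{U72} and \cite{BJ16}.

\section{Examples}

We begin by showing that some restriction on the norming is needed in infinite dimensions. The construction resembles that of Doeblin's universal laws.

\begin{theorem}\label{tall}
If $E$ is infinite dimensional, then every infinitely divisible law $\mu$ on $E$ is the limit law of a sequence (\ref{sums}) with independent $\xi_k$, invertible $A_n$ and an infinitesimal array $(A_n\xi_k)_{k\le n}$.
\end{theorem}

\proof Approximating the convolution roots of $\mu$, we find finitely supported laws $\rho_k$ with $\rho_k\to\delta_0$ and $\rho_k^{*k}\to\mu$. Take an infinite biorthogonal system $(e_i,e_i^*)$ and disjoint finite sets of indices $J_k$. List the support of $\rho_k$ as $\{z_i:i\in J_k\}$ and put
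\[
V_kx=\sum_{i\in J_k}\lan x,e_i^*\ran z_i .
\]
Let $(\xi_l)$ be an independent sequence made of consecutive blocks. The $k$th block has $k$ terms, each equal to $e_i$ with probability $\rho_k\{z_i\}$, $i\in J_k$. Put $A_1=I$, and for $n$ in block $k+1$ put $A_n=V_k+\varepsilon_kI$. As $V_k$ has finite rank and each $\xi_l$ is bounded, we can choose $\varepsilon_k>0$ so small that $A_n$ is invertible and $\varepsilon_k\sum_{l\le n}\|\xi_l\|\le1/k$ throughout that block. Then $A_n(\xi_1+\cdots+\xi_n)$ is within $1/k$ of a vector with law $\rho_k^{*k}$. Each $A_n\xi_l$, $l\le n$, is within $1/k$ of zero or of a vector with law $\rho_k$. \qed

By contrast, a Poisson law $\mu$ on a line in $E$ is not an admissible limit law. Comparing supports gives $S(\mu)\subset\{-I,0,I\}$, which is incompatible with Theorem~\ref{tconn}.

The other two examples use laws that determine their semigroup. Let $\Gamma$ be a countable family of continuous curves $\gamma:(0,\infty)\to E\setminus\{0\}$, and let $K_\gamma$ be the closure of the range of $\gamma$. Assume that
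\begin{itemize}
\item[(H)] $\sum_\gamma\int_0^\infty\|\gamma(s)\|ds<\infty$, different sets $K_\gamma$ meet only at $0$, and every neighbourhood of $0$ contains all but finitely many of them.
\end{itemize}
Let $\mu^\Gamma$ be the law of the sum of the points of a Poisson random measure with intensity
\[
\nu=\sum_{\gamma\in\Gamma}\int_0^\infty\delta_{\gamma(s)}\,ds .
\]
If $T\gamma(s)=\gamma(s+t_\gamma)$ for all $\gamma$ and $s$, with constants $t_\gamma\ge0$, then $T\in D(\mu^\Gamma)$. The cofactor is the law of the sum of the points $\gamma(s)$ with $s\le t_\gamma$.

\begin{lemma}\label{lrigid}
Suppose that $\Gamma$ contains three curves of the form $x(s)$, $e^{-s}y$ and $x(s)+e^{-s}y$, where $y$ is not a finite linear combination of points of $K_x$. Let $(W_t)_{t\ge0}$ be a stable strongly continuous semigroup in $D(\mu^\Gamma)$. Then there is $c>0$ such that $W_ty=e^{-ct}y$ and $W_tx(s)=x(s+ct)$ for all $s,t>0$.
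\end{lemma}

\proof By Lemma~\ref{leq} the cofactors are infinitely divisible. By uniqueness of the L\'evy measure, $W_t\nu\le\nu$ on $E\setminus\{0\}$. Hence $W_t$ maps the support $K=\bigcup_\gamma K_\gamma$ of $\nu$, which contains $0$, into itself. By (H), each $K_\gamma\setminus\{0\}$ is open and closed in $K\setminus\{0\}$. Orbits are continuous and stay at $0$ once they reach it, so $W_tK_\gamma\subset K_\gamma$ for every $\gamma$.

For the second curve this gives $W_ty\in[0,1]y$, whence $W_ty=e^{-ct}y$ with $c>0$. Every point in the closure of the third curve has the form $v+e^{-r}y$ with $v\in K_x$ and $r\in[0,\infty]$, where $v=x(r)$ if $0<r<\infty$. So
\[
W_tx(s)+e^{-s-ct}y=v+e^{-r}y
\]
for such $v$ and $r$, and $W_tx(s)\in K_x$. The assumption on $y$ forces $r=s+ct$ and $W_tx(s)=x(r)$. \qed

We first apply the lemma to the entrance path given by the heat kernel; compare \cite[Section~5]{DL04}.

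\begin{theorem}\label{tnd}
There is a contractive limit law $\mu$ on a Hilbert space $H$ with the following property. For every generalized Mehler semigroup on $H$ with equilibrium $\mu$, there is $a\in H$ such that $t\mapsto|\hat\mu_t(a)|$ is not differentiable at $t=0$. In particular, $\mu$ is not the equilibrium of an OU-process driven by an $H$-valued L\'evy process.
\end{theorem}

\proof Let $H=L^2(\R)\oplus\R$ and $T_t=e^{-t}(P_t\oplus1)$, where $(P_t)_{t\ge0}$ is the Brownian semigroup. Let $g_s$ be the centered normal density with variance $s$. Put $x(s)=(e^{-s}g_s,0)$ and $y=(0,1)$, and let $\Gamma$ consist of the three curves in Lemma~\ref{lrigid}. Since $\|x(s)\|=e^{-s}(4\pi s)^{-1/4}$, condition (H) holds. Each curve is shifted by $T_t$, so $\mu=\mu^\Gamma$ is a contractive limit law by Lemma~\ref{leq} and Theorem~\ref{tH}.

Consider any generalized Mehler semigroup with equilibrium $\mu$, associated with $(W_t)_{t\ge0}$. By Lemma~\ref{lrigid}, $W_t\mu=T_{ct}\mu$ for some $c>0$. By the uniqueness in Lemma~\ref{leq}, for $a=(h,0)$ we have
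\[
\log|\hat\mu_t(a)|=-2\int_0^{ct}\big(1-\cos\lan x(s),a\ran\big)ds .
\]
Let $r_k=1/k!$. Put $h(u)=\pi$ if $r_{k+1}<|u|\le r_k$ for an even $k\ge2$, and $h(u)=0$ otherwise. Let $t_k=r_kr_{k+1}$. For fixed $\theta\in(0,1]$, the integral of $g_{\theta t_k}$ over $\{r_{k+1}<|u|\le r_k\}$ tends to one. So $\lan x(\theta t_k),a\ran$ tends to $\pi$ along even $k$ and to $0$ along odd $k$. At the times $t=t_k/c$, the quotient $t^{-1}\log|\hat\mu_t(a)|$ therefore has the two limit points $-4c$ and $0$. \qed

Lastly we show that one cannot take $F=E$ in Theorem~\ref{tB}.

\begin{theorem}\label{tspace}
There are a separable Banach space $E$ and a limit law $\mu$ on $E$, for a scheme with independent $\eta_n$ and invertible contractions $B_n$, which is not the equilibrium of any generalized Mehler semigroup on $E$.
\end{theorem}

\proof Let $w(u)=\min(1,e^{2u})$. Let $L$ be the space of functions $f$ with $wf\in C_0(\R)$, normed by $\|f\|_L=\sup|wf|$. The shifts $\tau_tf=f(\cdot+t)$ form a strongly continuous group on $L$, which is contractive and stable for $t\ge0$. The set
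\[
\Sigma=\{(s_j)_{j\ge1}: s_j\ge0\mbox{ and }s_{j+1}\le s_j^2\mbox{ for all }j\}
\]
is closed under addition. Let $E$ be the completion of the finitely supported sequences $f=(f_j)$, $f_j\in L$, in the norm
\[
\|f\|=\sup_j\|f_j\|_L+\sup_{(s_j)\in\Sigma}\Big|\sum_jf_j(s_j)\Big| .
\]
Each coordinate space is a complemented copy of $L$. For $(t_j)\in\Sigma$ the map $(f_j)\mapsto(\tau_{t_j}f_j)$ is a contraction of $E$, and it is invertible if $(t_j)$ is finitely supported.

Let $p(u)=e^{-u^2}$ and $y(u)=e^{-u}$. Let $\Gamma$ consist of the curves $2^{-j}\tau_sp$, $2^{-j}\tau_sy$ and $2^{-j}\tau_s(p+y)$, placed in the $j$th coordinate, for all $j\ge1$. We have $\tau_sy=e^{-s}y$ and $\|\tau_sp\|_L\le e^{1-2s}$, and $y$ is not a finite linear combination of shifts of $p$. Hence (H) holds, and Lemma~\ref{lrigid} applies in each coordinate. Put $\mu=\mu^\Gamma$.

Let $V_n$ shift the $j$th coordinate by $(\log(n+2))^{-2^j}$ for $j\le n$, and leave the others fixed. These are invertible contractions in $D(\mu)$. For each $j$ the shifts tend to zero and have infinite sum, so Lemma~\ref{lconv} shows that $\mu$ is a limit law of the stated kind.

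Suppose that $D(\mu)$ contains a stable strongly continuous semigroup $(W_t)_{t\ge0}$. The functions $\tau_sp$, $s>0$, span a dense subspace of $L$. Indeed, if a finite signed measure $m$ satisfies $\int e^{-2su-u^2}w(u)m(du)=0$ for all $s>0$, then this entire function of $s$ vanishes identically and $m=0$. By Lemma~\ref{lrigid}, $W_t$ therefore acts on the $j$th coordinate as $\tau_{c_jt}$, for some $c_j>0$.

Fix $n$, and choose $t\in(0,1]$ so small that $(c_jt)^2<c_{j+1}t$ for $j\le n$. Then the numbers $v_j=(c_jt)^{2^{-j}}$ satisfy $v_1<\cdots<v_{n+1}$. For $1\le j\le n$ take a continuous $\phi_j:[0,\infty)\to[0,1]$ equal to $1$ on $[0,v_j]$ and to $0$ on $[v_{j+1},\infty)$. Put $\phi_0=\phi_{n+1}=0$ and define $f\in E$ by
\[
f_j(s)=(\phi_j-\phi_{j-1})\big((s^+)^{2^{-j}}\big),\qquad 1\le j\le n+1,
\]
with the other coordinates zero. For $s_j\ge0$ and $u_j=s_j^{2^{-j}}$ we have
\begin{equation}\label{tel}
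\sum_jf_j(s_j)=\sum_{j=1}^n\big[\phi_j(u_j)-\phi_j(u_{j+1})\big].
\end{equation}
If $(s_j)\in\Sigma$, then $u_j$ is non-increasing. The $j$th term on the right then vanishes unless $u_j>v_j$ and $u_{j+1}<v_{j+1}$. Since $u_j-v_j$ decreases strictly, this happens for at most one $j$. Hence $\|f\|\le2$. On the other hand, $0\in\Sigma$, so (\ref{tel}) gives
\[
\|W_tf\|\ge\Big|\sum_jf_j(c_jt)\Big|=\sum_{j=1}^n\big[\phi_j(v_j)-\phi_j(v_{j+1})\big]=n .
\]
Thus $\sup_{t\le1}\|W_t\|=\infty$, which is impossible for a strongly continuous semigroup. The theorem now follows from Lemma~\ref{leq}. \qed

\end{document}
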